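# A universal self-normalized inequality for one-dimensional diffusions and drift estimation without recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known convergence rates for drift estimators rest on ergodicity, on recurrence, or on a scale for the information that is fixed in advance. We show that in dimension one none of these is needed. For every scalar diffusion, every horizon $T$ and every $p$-dimensional space of functions, the supremum of $(\int_0^T f(X)\,dW)^2/\int_0^T f^2(X)\,dt$ is at most $\kappa(p+x)$ with probability at least $1-e^{-x}$, where $\kappa$ is an absolute constant. This finite-sample form of Wilks' theorem is false in dimension two. It yields confidence ellipsoids, an oracle inequality and adaptive non-parametric rates, with the same constants in the ergodic, null-recurrent and transient cases.

**Résumé.** Pour toute diffusion unidimensionnelle, tout horizon et tout modèle linéaire de dimension $p$, nous majorons la statistique du rapport de vraisemblance par $\kappa(p+x)$ avec probabilité au moins $1-e^{-x}$, où $\kappa$ est une constante absolue. Nous en déduisons des ellipsoïdes de confiance, une inégalité d'oracle et des vitesses adaptatives, sans hypothèse de récurrence.

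## 1. Introduction

Let $X$ be a weak solution, with values in an open interval $I$, of

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t. \tag{1}$$

We assume only that $b$ and $\sigma>0$ are Borel functions, that $(1+|b|)/\sigma^2$ is locally integrable on $I$, and that $X$ does not leave $I$ in finite time. The initial law is arbitrary. When $b$ is estimated from a path observed on $[0,T]$, the error is governed by the martingales and additive functionals

$$M_T^f=\int_0^T f(X_t)\,dW_t,\qquad A_T^f=\int_0^T f^2(X_t)\,dt.$$

For a finite-dimensional space $S$ of functions we define $f\mapsto M_T^f$ by linearity from a basis and put, with $0/0=0$,

$$Q_T(S)=\sup_{f\in S}\frac{(M_T^f)^2}{A_T^f}=\sup_{f\in S}\,\bigl(2M_T^f-A_T^f\bigr). \tag{2}$$

In a basis, $Q_T=M^\top A^{-1}M$, with $M$ the score and $A$ the observed information. In a linear drift model this is the likelihood ratio statistic.

If $X$ is ergodic and the functions are square integrable for the invariant law, $Q_T$ has a chi-square limit, and drift estimation is well understood [15, 7]. Limit laws also exist for regularly varying null-recurrent diffusions [13]. Loukianova and Loukianov [19] observed that a rate of convergence requires only tightness. Building on Chen [4], they proved that the local times of any recurrent diffusion are, uniformly on compact sets, of the order of a deterministic function $v_T$. From this they derived the rate $v_T^{-\alpha/(2\alpha+1)}$ for the Nadaraya–Watson estimator of an $\alpha$-Hölder drift; see also [11, 17]. These results are asymptotic, and they concern integrable functionals of recurrent processes. Outside that setting a deterministic equivalent need not exist. For Brownian motion and $f(x)=e^x$, it is $T^{-1/2}\log A_T^f$ that has a non-degenerate limit.

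A second approach uses only the martingale property. The method of mixtures [8] starts from the identity

$$\int e^{\theta\cdot w-\theta^\top A\theta/2}\,\mathcal N(0,V^{-1})(d\theta)=\Bigl(\frac{\det V}{\det (A+V)}\Bigr)^{1/2}e^{w^\top(A+V)^{-1}w/2}. \tag{3}$$

For a fixed positive definite $V$, it bounds $M^\top(A+V)^{-1}M$ by $\log\det(\mathrm{Id}+V^{-1}A)+2x$ with probability at least $1-e^{-x}$. Spokoiny [24] and Delattre and Gaïffas [9] obtained non-parametric results without ergodicity from related inequalities. All of these need a scale, or a range of scales, for $A$, and they lose accuracy when it is badly chosen. For general martingales this cannot be avoided. The law of the iterated logarithm is one obstruction, and the example of Lai and Wei [16] is another. Chen, Qian, Rakhlin and Zhivotovskiy [3] recently showed that, in discrete time, no non-trivial scale-invariant bound holds for general martingales as soon as $p\ge2$.

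One can therefore ask for the widest form of the tightness sought in [19]: is $Q_T(S)$ tight uniformly over all diffusions, all horizons and all spaces of a given dimension? Our main result says that it is.

**Theorem 1.** *There is an absolute constant $\kappa$ with the following property. Let $X$ be any diffusion as in (1), let $T>0$ and $p\ge1$, and let $S$ be a space of dimension at most $p$ of Borel functions $f$ with $A_T^f<\infty$ a.s. Then*

$$\mathbf P\bigl(Q_T(S)>\kappa(p+x)\bigr)\le e^{-x},\qquad x\ge0.$$

The chi-square limit in the ergodic case shows that the order $p+x$ is optimal. The proof gives a computable but very large $\kappa$, which we have not tried to optimize. To our knowledge the result is new even for $p=1$ and Brownian motion.

The proof reads the martingales in the space variable, through the Ray–Knight theorems. In Section 2 we apply (3) with a random $V$, supplied by the rotation invariance of planar Brownian motion. We then control the singular drift that appears near the maximum of the path. This gives the bound on the local time scale (Theorem 2). In Section 3 we pass to killing times (Theorem 3) and then to a fixed time.

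Section 4 contains the statistical consequences. Maximum likelihood in any linear model has finite-sample confidence ellipsoids. Penalized least squares satisfies the oracle inequality of Gaussian regression (Theorem 4), whereas earlier inequalities of this kind for one path assume positive recurrence with mixing or moment conditions [6, 18, 5]. A single estimator adapts to the smoothness of $b$ and to the long-time behaviour of $X$ on the whole visited region (Theorem 5).

Theorem 1 is specific to dimension one. For a planar linear diffusion, $Q_T$ can be of order $T$ (Remark 3.1).

## 2. Self-normalized inequality on the local time scale

In Sections 2 and 3, $B$ is a Brownian motion started at $0$, with local times $L_t^x$ and hitting times $H_a$. The inverse of $L^0$ is denoted by $\tau_\ell$. The space $S$ has dimension at most $p$ and consists of step functions, that is, linear combinations of indicators of bounded intervals. We put

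$$M_t^g=\int_0^tg(B_s)\,dB_s,\qquad A_t^g=\int g^2(x)L_t^x\,dx.$$

We define $Q_t(S)$ by (2), and $Q_{s,t}(S)$ in the same way from the increments over $[s,t]$. The second expression in (2) gives, pathwise and for any interval $E$,

$$Q_t(S)\le Q_s(S)+Q_{s,t}(S),\qquad Q_t(S)\le Q_t(\mathbf 1_ES)+Q_t(\mathbf 1_{E^c}S). \tag{4}$$

The letters $C,c$ denote positive absolute constants that may change from line to line. We shall prove tail bounds of the form $C^pe^{-cu}$. This form is preserved by adding a fixed number of random variables, and it is equivalent to the form in Theorem 1.

Write $\mathrm{BESQ}^d_\ell$ for the squared Bessel process of dimension $d$ started at $\ell$. We use its additivity and the following classical facts; see [22, Chap. XI], [21] and the appendix of [23].

* **(R1)** $(L_{H_a}^{a-t})_{0\le t\le a}$ is a $\mathrm{BESQ}^2_0$.
* **(R2)** $(L_{\tau_\ell}^{x})_{x\ge0}$ and $(L_{\tau_\ell}^{-x})_{x\ge0}$ are independent $\mathrm{BESQ}^0_\ell$.
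* **(R3)** The extinction time of a $\mathrm{BESQ}^0_\ell$ has density $\frac{\ell}{2s^2}e^{-\ell/(2s)}$. Given that it equals $s$, the process reversed from $s$ is a $\mathrm{BESQ}^4$ bridge from $0$ to $\ell$.
* **(R4)** For a three-dimensional Bessel process started at $0$ and stopped at $H_a$, the local times form the squared modulus of a planar Brownian bridge on $[0,a]$.

**Theorem 2.** *If the functions of $S$ vanish on $(-\infty,0)$, then for $0\le y<a$ and $u>0$,*

$$\mathbb E\int_0^{H_a}\mathbf 1_{\{Q_t(S)>u\}}\,dL_t^y\le 2(a-y)\,C^pe^{-cu}.$$

We first describe the plan. Given the maximum $z$ of the path, $M^g$ is the sum of a martingale in the space variable and the term $-2\int_y^zg$. Lemma 2.1 bounds the martingale and reduces the other term to a deterministic problem. The local time vanishes linearly at $z$, so for a fixed $z$ this term is not bounded uniformly in $S$: take $g(x)$ close to $1/(z-x)$. Lemmas 2.2 and 2.3 show that a given space $S$ can behave in this way only for few values of $z$.

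**Lemma 2.1.** *Let $Z_t=Z_0+2t+2N_t$ be a $\mathrm{BESQ}^2$ with any deterministic starting point. With all integrals taken over $[0,h]$, put*

$$U=\sup_{g\in S}\Bigl(2\int g\,dN-\int g^2Z\,dt\Bigr),\qquad \Xi=\sup_{g\in S}\Bigl(2\int g\,dt-\int g^2Z\,dt\Bigr).$$

*Then $\mathbb Ee^{U/8}\le2^p$. If $Z_0=0$, then for every $\lambda>0$,*

$$\mathbb Ee^{\lambda^2\Xi/2}\le2^p\sup_{g\in S}\,e^{\lambda\int g\,dt}\,\mathbb E\exp\Bigl(-\frac12\int g^2(t)B_t^2\,dt\Bigr).$$

**Proof.** Decreasing $p$ if necessary, let $\mathbf g=(g_1,\dots,g_p)^\top$ be a basis of $S$ in $L^2[0,h]$. Write $Z=|\beta|^2$ with $\beta$ a complex Brownian motion, and let $e^{i\alpha}\beta=\xi^\alpha+i\eta^\alpha$. For each $\alpha$, the processes $\xi^\alpha$ and $\eta^\alpha$ are independent Brownian motions. Put

$$w_\alpha=\int\mathbf g\,\xi^\alpha d\xi^\alpha,\qquad A_\alpha=\int\mathbf g\mathbf g^\top(\xi^\alpha)^2dt,\qquad V_\alpha=\int\mathbf g\mathbf g^\top(\eta^\alpha)^2dt.$$

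These are trigonometric polynomials in $\alpha$. The sum $A=A_\alpha+V_\alpha=\int\mathbf g\mathbf g^\top Z\,dt$ does not depend on $\alpha$. The average of $w_\alpha$ over $[0,2\pi]$ is $w/2$, where $w=\int\mathbf g\,dN$.

Let $R_\alpha=(\det V_\alpha/\det A)^{1/2}$. By the Cauchy–Binet formula,

$$\det V_\alpha=\frac1{p!}\int_{[0,h]^p}\det\bigl(g_i(t_j)\bigr)^2\prod_{j=1}^pZ_{t_j}\sin^2(\alpha+\arg\beta_{t_j})\,dt_1\cdots dt_p.$$

The same formula without the sines gives $\det A$. Thus $R_\alpha^2$ is the mean of a product of $p$ squared sines under a probability measure that does not depend on $\alpha$. The average of $\log\sin^2$ is $-\log4$. By Jensen's inequality, the average of $\log R_\alpha$ over $\alpha$ is therefore at least $-p\log2$.

Condition on $\eta^\alpha$ and apply (3) to the exponential supermartingales of $w_\alpha$, with $V=V_\alpha$. This gives

$$\mathbb E\bigl[R_\alpha\exp(\tfrac12w_\alpha^\top A^{-1}w_\alpha)\bigr]\le1.$$

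By convexity, the average over $\alpha$ of the expression in brackets is at least $2^{-p}\exp(\frac18w^\top A^{-1}w)=2^{-p}e^{U/8}$. This proves the first claim.

For the second claim, use (3) with the deterministic vector $\lambda\int\mathbf g\,dt$ in place of $w_\alpha$. By the independence of $\xi^\alpha$ and $\eta^\alpha$, the expectation $\mathbb E[R_\alpha e^{\lambda^2\Xi/2}]$ is at most the supremum in the statement. Now average over $\alpha$. □

In the next two lemmas the functions of $S$ vanish on $(-\infty,0)$. For $z\in[0,1]$ and $k\ge2$ put $\delta_k=2^{-k}$, $J_k=[z-4\delta_k,z-2\delta_k]$ and

$$e_k(z)=\sup_{g\in S}\frac{\int_{J_k}g^2}{\int_{-\infty}^{z-\delta_k}g^2}\in[0,1],\qquad\Theta(z)=\sum_{k\ge2}e_k(z).$$

The intervals $J_k$ tile $[z-1,z)$.

**Lemma 2.2.** *We have $\int_0^1e^{\Theta(z)/256}\,dz\le3e^p$.*

**Proof.** Let the components of $\mathbf g\in\mathbb R^p$ span $S$. Fix $\eta>0$ and put $\mathbf G(x)=\eta\,\mathrm{Id}+\int_{-\infty}^x\mathbf g\mathbf g^\top$. Let $e_k^\eta(z)$ be the largest eigenvalue of

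$$\mathbf G(z-\delta_k)^{-1}\bigl(\mathbf G(z-2\delta_k)-\mathbf G(z-4\delta_k)\bigr).$$

It increases to $e_k(z)$ as $\eta\downarrow0$, so it suffices to treat $e_k^\eta$. The function of intervals

$$D([u,v])=p-\operatorname{tr}\bigl(\mathbf G(v)^{-1}\mathbf G(u)\bigr)$$

takes values in $[0,p]$ and is monotone under inclusion. Cut an interval $J$ into $16$ equal pieces $J'$, and put $d(J)=1\wedge\max_{J'}(D(J)-D(J'))$.

For $s\in\mathbb R$ and $w\in[0,1)$, let $I_j=I_j(s,w)$ be the dyadic subinterval of $[s,s+1)$ of length $2^{-j}$ that contains $s+w$. If $s$ is fixed and $w$ is uniform, then

$$\mathbb E\bigl[e^{D(I_{j+4})}\mid I_j\bigr]\le e^{D(I_j)}\Bigl(\frac{15}{16}+\frac{e^{-d(I_j)}}{16}\Bigr)\le e^{D(I_j)-d(I_j)/32}.$$

Iterating, we get $\mathbb E\exp\bigl(\frac1{32}\sum_{l\ge0} d(I_{i+4l})\bigr)\le e^p$ for $i=0,1,2,3$. Hölder's inequality then gives

$$\int_0^1\exp\Bigl(\frac1{128}\sum_{j\ge0}d(I_j(s,w))\Bigr)dw\le e^p. \tag{5}$$

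We now average over shifts of the dyadic grid, a device familiar from [12]. Fix $z$ and $k\ge3$, and take $s=z-w$. For half of the values of $w$, the point $z$ lies in the right half of $I_{k-3}$, whose length is $8\delta_k$. In that case $I_{k-3}$ contains $[z-4\delta_k,z]$, and one of its $16$ pieces $[u,v]$ lies in $[z-2\delta_k,z-\delta_k]$. Hence

$$D(I_{k-3})-D([u,v])\ge\operatorname{tr}\Bigl(\mathbf G(v)^{-1}\bigl(\mathbf G(u)-\mathbf G(z-4\delta_k)\bigr)\Bigr)\ge e_k^\eta(z).$$

It follows that

$$\frac12\sum_{k\ge3}e_k^\eta(z)\le\int_0^1\sum_{j\ge0}d(I_j(z-w,w))\,dw.$$

Apply Jensen's inequality, integrate in $z$, and use (5) for $s\in[-1,1]$. We obtain $\int_0^1\exp(\frac1{256}\sum_{k\ge3}e^\eta_k)\,dz\le2e^p$. Since $e^\eta_2\le1$, the lemma follows. □

**Lemma 2.3.** *For $g\in S$, let $\psi_g$ solve $\psi_g''=g^2\psi_g$ with $\psi_g=1$ on $(-\infty,0]$. Then*

$$\int_0^z|g|\le\Theta(z)+6\log\psi_g(z),\qquad z\in[0,1].$$

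**Proof.** Put $r=\psi_g'/\psi_g$ and $G(x)=\int_{-\infty}^xg^2$. Then $r'+r^2=g^2$, $0\le r\le G$ and $\int_0^zr=\log\psi_g(z)$. We have

$$2|g|\le\frac{g^2}{r+1/\delta_k}+r+\frac1{\delta_k}\le\bigl(\log(1+\delta_kr)\bigr)'+2r+\frac1{\delta_k}.$$

Convexity of $\psi_g$ gives $\log(1+\delta_kr(z-2\delta_k))\le\int_{J_{k+1}}r$. Integrating over $J_k$, we find $\int_{J_k}|g|\le1+\int_{J_k\cup J_{k+1}}r$.

Let $s_k=\delta_kG(z-\delta_k)$. The Cauchy–Schwarz inequality gives a second bound, $\int_{J_k}|g|\le\sqrt{2e_ks_k}\le e_k+s_k$. Use the first bound when $s_k>1$ and the second otherwise. Summing over $k$,

$$\int_0^z|g|\le\Theta(z)+\sum_{k\ge2}(1\wedge s_k)+2\int_0^zr. \tag{6}$$

Put $q(x)=G(x)/(1+(z-x)G(x))$. The interval $J_{k+2}$ has length $\delta_k/2$, and on it $q\ge s_k/(\delta_k(1+s_k))$. Therefore $\sum_k(1\wedge s_k)\le4\int_0^zq$. Finally, the function

$$F(x)=\log\frac{1+(z-x)G(x)}{1+(z-x)r(x)}$$

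vanishes at $0$ and at $z$, and

$$F'=r-q+(z-x)g^2\Bigl(\frac1{1+(z-x)G}-\frac1{1+(z-x)r}\Bigr)\le r-q.$$

So $\int_0^zq\le\int_0^zr$, and (6) gives the result. □

**Proof of Theorem 2.** By scaling we may take $a-y=1$. Stop $B$ when its local time at $y$ reaches $\ell$. By (R1) and (R2), the local times above $y$ form a $\mathrm{BESQ}^0_\ell$, which dies at the maximum $z$ of the path. Those on $[0,y]$, read downwards, form an independent $\mathrm{BESQ}^2_\ell$.

At time $s$, a $\mathrm{BESQ}^4_0$ has density $\frac\ell{4s^2}e^{-\ell/(2s)}$ in $\ell$, which is half the expression in (R3). Integrating in $\ell$ therefore gives

$$\mathbb E\int_0^{H_a}\mathbf 1_{\{Q_t(S)>u\}}\,dL_t^y=2\int_y^a\mathbf P^z(Q>u)\,dz. \tag{7}$$

Here, under $\mathbf P^z$, the local time vanishes above $z$. The process $Z_t=L^{z-t}$ is a $\mathrm{BESQ}^4_0$ on $[0,z-y]$, continued as a $\mathrm{BESQ}^2$ on $[z-y,z]$. Let $2N$ be its martingale part.

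At the times considered, $B=y$. Tanaka's formula for the step function $g$ expresses $M^g$, and hence $Q$, through the local times:

$$M^g=\int_0^yg\,dx+\frac12\int_0^zg(x)\,d_xL^x=-\int_0^zg(z-t)\,dN_t-2\int_y^zg\,dx. \tag{8}$$

On $[0,z-y]$ write $Z=Z^1+Z^2$ with two independent $\mathrm{BESQ}^2_0$. Apply Lemma 2.1 to the functions $g(z-\cdot)$ and to each of $Z^1$, $Z^2$ and the part of $Z$ after time $z-y$, the last one conditionally on its starting point. Call $U_1,U_2,U_3$ the resulting variables, and let $\Xi$ be associated with $Z^1$. By (8),

$$\sqrt Q\le\sqrt{U_1+U_2+U_3}+2\sqrt\Xi,\qquad \mathbb E^ze^{U_i/8}\le2^p.$$

For $g\in S$ put $\bar g=g(y+\cdot)\mathbf 1_{[0,\infty)}$, and define $\Theta$ from the space of these functions. The Cameron–Martin formula [22, Chap. XI, §1] reads

$$\mathbb E\exp\Bigl(-\frac12\int_0^{z-y}g^2(z-t)B_t^2\,dt\Bigr)=\psi_{\bar g}(z-y)^{-1/2}.$$

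Take $\lambda=1/256$, so that $6\lambda\le1/2$. Lemmas 2.1 and 2.3 give $\mathbb E^ze^{\lambda^2\Xi/2}\le2^pe^{\lambda\Theta(z-y)}$. By Lemma 2.2, the integral of this bound over $z\in[y,a]$ is at most $3(2e)^p$. Markov's inequality and (7) complete the proof. □

## 3. Self-normalized inequality at killing times and at a fixed time

Let $k$ be a non-zero Radon measure on $\mathbb R$ and put $K_t=\int L_t^x\,k(dx)$. Let $\rho$ be the time at which $K$ exceeds an independent standard exponential variable.

**Theorem 3.** *For every such $k$ and every starting point of $B$, we have $\mathbf P(Q_\rho(S)>u)\le C^pe^{-cu}$.*

**Proof.** By translation, symmetry and (4), we may assume that $B_0=0$ and that the functions of $S$ vanish on $(-\infty,0)$. Define $\psi$ by $\psi(0)=1$ and $\mathbb E_xe^{-K_{H_y}}=\psi(x)/\psi(y)$ for $x\le y$. This function is positive, non-decreasing and convex, and $\psi''=2\psi k$ [2, Chap. II]. In particular $\psi(+\infty)=\infty$.

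Let $\delta=C^pe^{-cu}$ be the factor in Theorem 2. We may suppose $\delta<1$. Choose $a>0$ with $\psi(a)=\delta^{-1/2}$, so that $\mathbf P(\rho\ge H_a)=\sqrt\delta$.

The process $\mathbf 1_{\{Q_t(S)>u,\ t\le H_a\}}$ is constant during each negative excursion. Under Itô's measure, the negative excursions during which killing occurs have mass

$$\nu=\int_{(-\infty,0)}\psi\,dk\le\tfrac12\psi'(0-).$$

Put $\tilde k=\nu\delta_0+k|_{[0,a)}$, where $\delta_0$ is the Dirac mass. The compensation formula and Theorem 2 give

$$\mathbf P(Q_\rho(S)>u,\ \rho<H_a)=\int\tilde k(dy)\,\mathbb E\int_0^{H_a}\mathbf 1_{\{Q_t(S)>u\}}e^{-K_t}dL_t^y\le2\delta\int(a-y)\,\tilde k(dy).$$

On the other hand,

$$\psi(a)=1+a\psi'(0-)+2\int_{[0,a)}(a-y)\psi(y)\,k(dy)\ge2\int(a-y)\,\tilde k(dy).$$

Hence $\mathbf P(Q_\rho(S)>u)\le\sqrt\delta+\delta\psi(a)=2\sqrt\delta$. □

We now reduce Theorem 1 to a statement about $B$. Condition on $X_0$, and let $s$ be a scale function with $s(X_0)=0$. Then $Y=s(X)$ solves $dY=\tilde\sigma(Y)\,dW$, where $\tilde\sigma>0$ and $\tilde\sigma^{-2}$ is locally integrable on $s(I)$ [14, §5.5]. With $g=(f\circ s^{-1})/\tilde\sigma$ we have $M_T^f=\int_0^Tg(Y)\,dY$ and $A_T^f=\int g^2L_T^x(Y)\,dx$.

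Truncate each basis function $g$ and approximate it in $L^2(dx)$. Since $\sup_xL^x_T(Y)<\infty$, this gives step functions $g_n$ with $\int(g_n-g)^2L_T^x(Y)\,dx\to0$ in probability. Along a subsequence the scores and information matrices converge a.s., and then $Q_T(S)\le\liminf Q_T(S_n)$ for the approximating spaces $S_n$. By Fatou's lemma it suffices to consider step functions $g$.

Put $m(dx)=\tilde\sigma^{-2}dx$ and $\Gamma_t=\int L_t^x\,m(dx)$, and let $\gamma$ be the inverse of $\Gamma$. By the Dambis–Dubins–Schwarz theorem, $Y_t=B_{\gamma_t}$. Replacing $m$ by Lebesgue measure outside a large compact subinterval of $s(I)$ changes $\gamma_T$ with arbitrarily small probability. So we may assume that $m$ is of this form on $\mathbb R$, and it remains to prove

$$\mathbf P(Q_{\gamma_T}(S)>u)\le C^pe^{-cu}. \tag{9}$$

Let $\bar F(\ell)=\mathbf P(L^0_{\gamma_T}>\ell)$. Since $0<L^0_{\gamma_T}<\infty$, we can choose $v>0$ with $\bar F(v)\ge\frac12\ge\bar F(2v)$. For an integer $n\ge2$ put

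$$\varepsilon=v/n^2,\qquad S_0=\mathbf 1_{\{|x|\le2\varepsilon\}}S,\qquad S_1=\mathbf 1_{\{|x|>2\varepsilon\}}S.$$

Lemma 3.1 treats $S_0$, through a quantitative local version of the uniform deterministic equivalent of [19]. For $S_1$, Lemma 3.2 treats the completed excursions and Lemma 3.3 the excursion in progress.

**Lemma 3.1.** *We have $\mathbf P(L^0_{\gamma_T}>2nv)\le1/n$ and $\mathbf P(Q_{\gamma_T}(S_0)>u)\le130/n+2n\,2^pe^{-u/6}$.*

**Proof.** The process $\Gamma_{\tau_\ell}$ is a subordinator and $\bar F(\ell)=\mathbf P(\Gamma_{\tau_\ell}<T)$. Hence $\bar F(\ell+\ell')\le\bar F(\ell)\bar F(\ell')$. It follows that $\bar F(2nv)\le2^{-n}\le1/n$ and $\bar F(v/n)\ge2^{-1/n}\ge1-1/n$.

Let $\ell_i=2^iv/n$ for $i\ge0$. By (R2) and Doob's inequality,

$$\sum_{i\ge0}\mathbf P\Bigl(\sup_{|x|\le2\varepsilon}|L^x_{\tau_{\ell_i}}-\ell_i|>\ell_i/2\Bigr)\le\sum_{i\ge0}\frac{64\varepsilon}{\ell_i}=\frac{128}n.$$

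Outside an event of probability $130/n$, none of these deviations occurs and $\ell_i<L^0_{\gamma_T}\le\ell_{i+1}$ for some $i<2n$. Then $\ell_i/2\le L^x_{\gamma_T}\le3\ell_i$ for all $|x|\le2\varepsilon$.

Let $\mathbf g$ be a basis of $S_0$ in $L^2(dx)$, and put $V_i=\ell_i\int\mathbf g\mathbf g^\top dx$. The information matrix at time $\gamma_T$ then satisfies $V_i/2\le A\le3V_i$. When this holds, the right side of (3) with $w=M$ and $V=V_i$ is at least $2^{-p}e^{Q_{\gamma_T}(S_0)/6}$. That right side has expectation at most $1$. Apply Markov's inequality for each $i<2n$. □

**Lemma 3.2.** *Let $\Omega_1$ be the event that some $t$ satisfies $|B_t|\le\varepsilon$, $L_t^0\le2nv$ and $Q_t(S_1)>u$. Then $\mathbf P(\Omega_1)\le n^3C^pe^{-cu}$.*

**Proof.** The process $Q_t(S_1)$ is constant while $|B_t|<2\varepsilon$. So the set of such $t$ is closed, and on $\Omega_1$ it has a first element $t_0$.

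Take $k=\delta_0/(2nv)$. Given the path up to $t_0$, the probability that $\rho>t_0$ is at least $e^{-1}$. After $t_0$, the path reaches $0$ before $\pm2\varepsilon$ with probability at least $1/2$. Before leaving $(-2\varepsilon,2\varepsilon)$ it then accumulates at $0$ an exponential local time of mean $2\varepsilon$, during which it is killed with probability $1/(1+n^3)$. Therefore $\mathbf P(Q_\rho(S_1)>u)\ge\mathbf P(\Omega_1)/(4en^3)$, and Theorem 3 applies. □

Let $\mathbf n$ be Itô's measure of positive excursions and $\zeta$ their lifetime. We keep the notation $B,\Gamma,\gamma,Q$ for an excursion. Let $\mathbf P^{(3)}$ be the law of the three-dimensional Bessel process started at $0$. We recall from [22, Chap. XII] that, up to a positive finite stopping time $\theta$ and on $\{\theta<\zeta\}$, the measure $\mathbf n$ has density $1/(2B_\theta)$ with respect to $\mathbf P^{(3)}$. After $\theta$ the excursion is a Brownian motion stopped at $0$.

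**Lemma 3.3.** *For all $t>0$ and $\eta\in(0,1)$,*

$$\mathbf n\bigl(\gamma_t<\zeta,\ B_{\gamma_t}>\varepsilon,\ Q_{\gamma_t}(S_1)>2u\bigr)\le\frac1{2\varepsilon}\bigl(\eta+\eta^{-1}C^pe^{-cu}\bigr).$$

**Proof.** Expand the Brownian bridge of (R4) in the eigenfunctions of its covariance in $L^2(m)$. This shows that under $\mathbf P^{(3)}$ the variable $\Gamma_{H_a}$ is a sum of independent exponential variables. It therefore has a log-concave density $\varphi_a$.

The function $a\mapsto\mathbf P^{(3)}(\Gamma_{H_a}>t)$ is continuous and tends to $1$ as $a\to\infty$. Let $a$ be the smallest level in $[\varepsilon,\infty)$ at which it is at least $\eta$. By (4), on the event of the lemma one of the following three cases occurs.

*First case: $\gamma_t<H_a$.* This is impossible if $a=\varepsilon$. If $a>\varepsilon$, then $\mathbf P^{(3)}(\gamma_t<H_a)=\eta$. Since $B_{\gamma_t}>\varepsilon$, this case has $\mathbf n$-measure at most $\eta/(2\varepsilon)$.

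*Second case: $H_a<\zeta$ and $Q_{H_a}(S_1)>u$.* Only the path after $H_\varepsilon$ and the levels above $2\varepsilon$ contribute. For a Brownian motion started at $\varepsilon$ and $g$ vanishing below $2\varepsilon$, Tanaka's formula gives $M^g_{H_a}=-\int g(a-s)\,dN_s$, where $2N$ is the martingale part of the process in (R1). By Lemma 2.1, this case has measure at most $2^pe^{-u/8}/(2\varepsilon)$.

*Third case: $H_a\le\gamma_t<\zeta$ and $Q_{H_a,\gamma_t}(S_1)>u$.* By the Markov property at $H_a$, its measure is at most

$$\frac1{2a}\int_0^t\varphi_a(t-s)\,\mathbf P_a\bigl(Q_{\gamma_s}(S_1)>u\bigr)\,ds, \tag{10}$$

where $\mathbf P_a$ is the law of Brownian motion started at $a$.

Let $\lambda=\varphi_a(\mu)$ be the maximum of $\varphi_a$. If $\varphi_a(x)=\lambda e^{-h}$, log-concavity between $\mu$ and $x$ gives

$$1\ge\lambda|x-\mu|\,\frac{1-e^{-h}}h\ge\frac{\lambda|x-\mu|}{1+h}.$$

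Thus $\varphi_a(x)\le\lambda e^{1-\lambda|x-\mu|}$. Consequently $\eta\le\mathbf P^{(3)}(\Gamma_{H_a}>t)\le e^{1-\lambda(t-\mu)}$, and

$$\varphi_a(t-s)\le\lambda e^{1+\lambda(t-s-\mu)}\le e^2\eta^{-1}\lambda e^{-\lambda s}.$$

If $s$ is an independent exponential variable of parameter $\lambda$, then $\gamma_s$ is the killing time associated with $k=\lambda m$. By Theorem 3, (10) is at most $\eta^{-1}C^pe^{-cu}/(2\varepsilon)$. □

**Proof of Theorem 1.** Let $\theta$ be the last zero of $B$ before $\gamma_T$. Suppose that $Q_{\gamma_T}(S)>4u$ and that none of the events in Lemmas 3.1 and 3.2 occurs. By (4), we then have

$$L^0_\theta\le2nv,\qquad|B_{\gamma_T}|>\varepsilon,\qquad Q_{\theta,\gamma_T}(S_1)>2u.$$

Apply the compensation formula, together with Lemma 3.3 for $t=T-\Gamma_\theta$ and its analogue for negative excursions. The probability of the last event is at most

$$2\cdot2nv\cdot\frac1{2\varepsilon}\bigl(\eta+\eta^{-1}C^pe^{-cu}\bigr)=2n^3\bigl(\eta+\eta^{-1}C^pe^{-cu}\bigr).$$

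Take $\eta=n^{-4}$ and collect the terms. With $\delta=C^pe^{-cu}$ we obtain

$$\mathbf P(Q_{\gamma_T}(S)>4u)\le C(n^{-1}+n^7\delta).$$

If $\delta<1$, the choice $n=\lceil\delta^{-1/8}\rceil$ bounds this by $C\delta^{1/8}$. For $\delta\ge1$ that bound is trivial. This proves (9). □

**Remark 3.1.** The horizon $T$ cannot be replaced by an arbitrary stopping time, as the law of the iterated logarithm shows for $f=1$.

The theorem also fails in the plane, by the mechanism of common explosive roots studied in [20]. Let $dX=X\,dt+dW$ in $\mathbb R^2$ with $X_0=0$. Let $S$ be the three-dimensional space of symmetric linear vector fields, with $M^f_T=\int_0^T f(X)\cdot dW$ and $A^f_T=\int_0^T|f(X)|^2dt$. For $f(x)=(\theta\cdot x)\theta$, Itô's formula gives

$$(\theta\cdot X_T)^2=2M_T^f+2A_T^f+T,$$

simultaneously for all unit vectors $\theta$. Now $X_t=e^t\xi-U_t$, where $\xi=\int_0^\infty e^{-s}dW_s$ and $U_t=\int_t^\infty e^{t-s}dW_s$, so that $\mathbb E|U_t|^2=1$. For $\theta\perp\xi$ we get $A_T^f\le\int_0^T|U_t|^2dt$ and $2M_T^f\le|U_T|^2-T$. Hence $Q_T(S)$ is at least of order $T$ in probability.

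## 4. Application to parametric and non-parametric drift estimation

We observe $X$ on $[0,T]$. The process $\sigma(X_t)$ is recovered from the quadratic variation, so we treat it as known. Call $f$ admissible if $f^2/\sigma^4$ is locally integrable, and assume that $b$ is admissible. For such functions, $\|f\|_T^2=\int_0^T(f/\sigma)^2(X_t)\,dt$ is finite. The likelihood contrast is

$$\mathcal C(f)=\|f\|_T^2-2\int_0^T\frac f{\sigma^2}(X_t)\,dX_t=\|f-b\|_T^2-\|b\|_T^2-2M_T^{f/\sigma}. \tag{11}$$

**Corollary 4.1.** *Let $\hat b$ minimize $\mathcal C$ over a $p$-dimensional space $S$ of admissible functions. With probability at least $1-e^{-x}$,*

$$\|\hat b-b\|_T^2\le\min_{f\in S}\|f-b\|_T^2+\kappa(p+x).$$

**Proof.** By (11) and Pythagoras' theorem, $\|\hat b-b\|_T^2=\min_{f\in S}\|f-b\|_T^2+Q_T(S/\sigma)$. □

Suppose in particular that $b=\sum_{i\le p}\theta_if_i$, and let $\mathcal I_T$ be the observed information. The maximum likelihood estimator satisfies

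$$\mathbf P_\theta\bigl((\hat\theta-\theta)^\top\mathcal I_T(\hat\theta-\theta)>\kappa(p+x)\bigr)\le e^{-x}$$

for all $\theta$ and $T$. It is therefore consistent in probability whenever $\lambda_{\min}(\mathcal I_T)\to\infty$ in probability. The condition $\log\lambda_{\max}=o(\lambda_{\min})$ of [16], which cannot be dropped in general stochastic regression, is not needed here.

Next let $0\le\phi\le1$ be a Borel function supported in $[-1,1]$. Put $D_h=\int_0^T\phi(\frac{X_t-x_0}h)\,dt$, and consider the Nadaraya–Watson estimator $\hat b^h=D_h^{-1}\int_0^T\phi(\frac{X_t-x_0}h)\,dX_t$.

**Corollary 4.2.** *Suppose that $\sigma(y)\le\bar\sigma$ and $|b(y)-b(x_0)|\le\Lambda|y-x_0|^\alpha$ for $|y-x_0|\le h_0$. Fix an integer $j_0$. With probability at least $1-e^{-x}$, for all $h=2^{-j}\le h_0$ such that $D_h>0$,*

$$|\hat b^h-b(x_0)|\le\Lambda h^\alpha+\bar\sigma\sqrt{\kappa(3+x+|j-j_0|)/D_h}.$$

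**Proof.** The bias is at most $\Lambda h^\alpha$. The remaining error is $M_T^f/D_h$ with $f=\sigma\,\phi((\cdot-x_0)/h)$, and $A_T^f\le\bar\sigma^2D_h$. Apply Theorem 1 with $p=1$ and with $x+2+|j-j_0|$ in place of $x$, and sum over $j$. □

This is a non-asymptotic counterpart of [19, Theorem 6] that allows random dyadic bandwidths and requires no recurrence.

We turn to model selection. Let $(S_i)$ be a countable family of spaces of admissible functions, of dimensions $p_i\ge1$, and let the weights $x_i$ satisfy $\sum_ie^{-x_i}\le1$. Put $\mathrm{pen}(i)=4\kappa(p_i+x_i)$. Let $(\hat\imath,\hat b)$, with $\hat b\in S_{\hat\imath}$, minimize $\mathcal C(f)+\mathrm{pen}(i)$ over all $i$ and $f\in S_i$, up to an error $1$.

**Theorem 4.** *For every $T>0$, with probability at least $1-e^{-x}$,*

$$\|\hat b-b\|_T^2\le\inf_i\Bigl\{3\min_{f\in S_i}\|f-b\|_T^2+16\kappa(p_i+x_i)\Bigr\}+8\kappa x+2.$$

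**Proof.** Theorem 1 lets us argue as in the Gaussian case [1]. With probability at least $1-e^{-x}$, all pairs $i,j$ satisfy

$$4Q_T\bigl((S_i+S_j)/\sigma\bigr)\le\mathrm{pen}(i)+\mathrm{pen}(j)+4\kappa x.$$

On this event, the inequality $2M\le A/4+4Q$ gives, for $f\in S_i$ and $h\in S_j$,

$$2M_T^{(h-f)/\sigma}\le\tfrac12\|h-b\|_T^2+\tfrac12\|f-b\|_T^2+\mathrm{pen}(i)+\mathrm{pen}(j)+4\kappa x.$$

Together with (11), this yields

$$\mathcal C(h)+\mathrm{pen}(j)-\mathcal C(f)-\mathrm{pen}(i)\ge\tfrac12\|h-b\|_T^2-\tfrac32\|f-b\|_T^2-2\,\mathrm{pen}(i)-4\kappa x.$$

In particular the penalized contrast is a.s. bounded below, so $\hat b$ exists. For $(j,h)=(\hat\imath,\hat b)$ the left side is at most $1$, which proves the theorem. □

The best model in Theorem 4 may depend on the path. We use this to adapt to the random occupation of the state space. Let $I=\mathbb R$ and $X_0=0$, suppose that $\sigma^{-4}$ is locally integrable, and fix an integer $r\ge0$.

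A model is specified by integers $j_-,j_+\ge1$ and $n_j\ge1$ for $-j_-\le j<j_+$. Its functions vanish outside $[-j_-,j_+)$ and are polynomials of degree at most $r$ on each of the $n_j$ equal pieces of $[j,j+1)$. Its dimension is $(r+1)\sum n_j$, and we give it the weight $2\sum n_j$. The summability condition holds because $\sum_{n\ge1}e^{-2n}<1/2$. Let $\hat b$ be the resulting estimator, and put $V_j=\|\mathbf 1_{[j,j+1)}\|_T^2$.

We say that $b$ is $(\alpha,\Lambda)$-Hölder on an interval if its derivative of order $q=\lceil\alpha\rceil-1$ exists there and satisfies $|b^{(q)}(y)-b^{(q)}(y')|\le\Lambda|y-y'|^{\alpha-q}$.

**Theorem 5.** *Suppose that $b$ is $(\alpha_j,\Lambda_j)$-Hölder on each $[j,j+1)$, with unknown $\alpha_j\in(0,r+1]$ and $\Lambda_j$. For every $T>0$, with probability at least $1-e^{-x}$,*

$$\|\hat b-b\|_T^2\le C(r+1)\sum_{j:\,V_j>0}\Bigl(1+(\Lambda_j^2V_j)^{1/(2\alpha_j+1)}\Bigr)+Cx.$$

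**Proof.** The indices with $V_j>0$ form a finite block of integers containing $-1$ and $0$. In Theorem 4 choose this block and $n_j=1+\lfloor(\Lambda_j^2V_j)^{1/(2\alpha_j+1)}\rfloor$. Taylor polynomials approximate $b$ on $[j,j+1)$ within $\Lambda_jn_j^{-\alpha_j}$. The squared approximation error is therefore at most $\sum_j\Lambda_j^2n_j^{-2\alpha_j}V_j\le\sum_jn_j$. □

For example, let $\sigma=1$ and let $b$ be $(\alpha,1)$-Hölder on $\mathbb R$. Denote by $R_T$ the number of unit intervals visited. Since $\sum_jV_j=T$, concavity gives, with probability at least $1-e^{-x}$,

$$\frac1T\int_0^T(\hat b-b)^2(X_t)\,dt\le C(r+1)\Bigl[\Bigl(\frac{R_T}T\Bigr)^{2\alpha/(2\alpha+1)}+\frac{R_T+x}T\Bigr].$$

The estimator is thus consistent in this loss whenever the range of $X$ grows sublinearly, even if $X$ is transient. For a compactly supported drift, $R_T$ is of order $\sqrt T$, and the bound is the square of the rate $T^{-\alpha/(4\alpha+2)}$ of Delattre and Hoffmann [10].

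Finally, suppose that only the interval $[0,1)$ is used to build the models. Then (11) and the proofs above hold with $b\mathbf 1_{[0,1)}$ in place of $b$. For the recurrent diffusions of [19], Theorem 3 of that paper converts our bound into

$$\|\hat b-b\|_{L^2[0,1]}=O_{\mathbf P}\bigl(v_T^{-\alpha/(2\alpha+1)}\bigr).$$

This holds for every $\alpha\le r+1$, without knowledge of $\alpha$ or $v_T$. When $X$ is ergodic it is the classical minimax rate.
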